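\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Out}{Out}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation and conventions}
\newtheorem*{outline}{Outline of the paper}

\title[Failures of the Hasse norm principle for $A_4$-quartics]{A short proof that $A_4$-quartic extensions of $\FF_q(t)$ rarely fail the Hasse norm principle}
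\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An extension of global fields satisfies the Hasse norm principle if its everywhere local norms are global norms. Deopurkar, Newton, Thatte and Winter showed that, in the large finite field limit, the principle fails for a proportion at most $(4+\epsilon)n^{-1/3}$ of the $A_4$-quartic extensions of $\FF_q(t)$ with discriminant of large degree $2n$. We give a short proof, in which one elementary lemma on Hurwitz moves replaces the Conway--Parker theorem and accounts for all the connected components involved. The proof gives an explicit bound of the optimal order $n^{-1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

A finite extension of global fields $K/k$ satisfies the \emph{Hasse norm principle} if
\[ k^\times\cap N_{K/k}\mathbb{A}_K^\times=N_{K/k}K^\times. \]
Hasse proved the principle for cyclic extensions and found a biquadratic counterexample. Tate \cite{tate} computed the obstruction for Galois extensions, and Kunyavski\u{\i} \cite{kun} did so for \emph{$A_4$-quartic extensions}, that is, quartic extensions whose Galois closure has group $A_4$. The frequency of failures among abelian extensions of a number field was studied by Frei, Loughran and Newton \cite{fln}. Recently, Deopurkar, Newton, Thatte and Winter \cite{dntw} showed that failures are rare among $A_4$-quartic extensions of rational function fields over large finite fields.

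The purpose of this paper is to give a simpler proof of their theorem. It comes out in a stronger form. Let $N(Q,n)$ be the number of isomorphism classes of $A_4$-quartic extensions of $\FF_Q(t)$ with discriminant of degree $2n$, and let $N^{\rm fail}(Q,n)$ be the number of these that fail the Hasse norm principle.

\begin{theorem}\label{thm:main}
For every power $q$ of a prime $p\geq5$ and every $n\geq 7$,
\[ \limsup_{m\to\infty}\frac{N^{\rm fail}(q^m,n)}{N(q^m,n)}\leq\frac{4\sqrt{2n}+40}{n-6}. \]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item As in \cite{dntw}, the discriminant is a divisor on $\PP^1$, so the place at infinity contributes to its degree.
\item The theorem holds whether or not one counts extensions whose Galois closure enlarges the constant field. The proof includes them in the numerator and omits them from the denominator.
\item The order of magnitude $n^{-1/2}$ cannot be improved; see Remark~\ref{rem:sharp}.
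\end{enumerate}
\end{remark}

For $n\geq200$ the bound is at most $9n^{-1/2}$, which is less than $4n^{-1/3}$. So we recover \cite[Theorem~1.1]{dntw}, with no $\epsilon$ and with an explicit range of $n$.

\begin{corollary}
For every power $q$ of a prime $p\geq5$ and every $n\geq200$,
\[ \limsup_{m\to\infty}\frac{N^{\rm fail}(q^m,n)}{N(q^m,n)}\leq 4n^{-1/3}. \]
\end{corollary}

Following Ellenberg and Venkatesh \cite{ev}, we count extensions as points of a Hurwitz space. From \cite{dntw} we take the idea of detecting failures by marking points of ramification index $2$. Our space $X(\ell)$ is a version for Galois covers of their $\widetilde H^{\rm fail}$, and the constants $b_\ell$ of Section~\ref{sec:proof} are theirs too.

The main work in \cite{dntw} is to control connected components. The components of three decorated spaces are compared with those of the plain Hurwitz space. These in turn are studied using the Conway--Parker theorem \cite{wood}, a computation with a Schur cover of $A_4$, and a general bound on braid orbits from \cite{ev}. The Conway--Parker theorem applies only when every conjugacy class occurs sufficiently often, so the final count is split into several ranges.

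Our simplification rests on the following observation (Lemma~\ref{lem:key}). \emph{One $3$-cycle and one involution in a monodromy tuple can be used to conjugate each of the other entries, independently, by any element of $A_4$.} It is proved by combining the two kinds of full twist that appear in \cite[Lemma~5.2 and Proposition~5.4]{dntw}. It treats plain and decorated tuples together, with no largeness hypothesis, and replaces all of the analysis just described. Tuples with no involution are reduced to this case by coalescing entries. Coalescing is a classical device, used by Fried \cite{fried} in his much finer study of tuples of $3$-cycles.

We also count the failures directly, by applying the Lang--Weil bounds to twists of $X(\ell)$. This is the standard device behind the Chebotarev density theorem (see \cite{lang}). Using it directly avoids the conjugacy computation in $(\ZZ/2\ZZ)^\ell\rtimes S_\ell$ made in \cite{dntw}, and we need not know over which fields the components of $X(\ell)$ are defined.

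The results we quote are Tate's theorem, the Lang--Weil bounds, and the existence, monodromy description and good reduction of Hurwitz spaces. All of them are also used in \cite{dntw}. No result of \cite{dntw} enters the proof of Theorem~\ref{thm:main}.

\begin{outline}
Section~\ref{sec:prelim} contains three preliminary lemmas. In Section~\ref{sec:hurwitz} we bound the number of failures by a weighted point count (Proposition~\ref{prop:count}). In Section~\ref{sec:components} we bound the numbers of connected components (Proposition~\ref{prop:components}). Section~\ref{sec:proof} combines the two.
\end{outline}

\begin{notation}
We fix a prime $p\geq5$ and an integer $n\geq7$. The letter $Q$ denotes a power of $p$, and $k=\FF_Q(t)$. Terms $o(1)$ tend to zero as $Q\to\infty$ with $p$ and $n$ fixed.

We put $G=A_4$ and $\tau=(12)(34)$. The Klein subgroup $V\subset G$ is the normaliser of $\langle\tau\rangle$. The non-trivial conjugacy classes of $G$ are $V-\{1\}$ and the two non-trivial cosets $C_+$ and $C_-$ of $V$. These two cosets consist of $3$-cycles and are exchanged by inversion.
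\end{notation}

\section{Preliminaries}\label{sec:prelim}

An $A_4$-quartic $K/k$ is determined up to isomorphism by its Galois closure $L$. Since $p\geq5$, the inertia groups of $L/k$ are cyclic. Every non-trivial element of $G$ has two orbits on four letters, so every ramified place has multiplicity $2$ in the discriminant of $K/k$. The discriminant therefore has degree $2n$ exactly when there are $n$ geometric branch points.

\subsection{Local conditions}
We need only the easy half of Kunyavski\u{\i}'s criterion.

\begin{lemma}\label{lem:local}
If some decomposition group of $L/k$ contains $V$, then $K/k$ satisfies the Hasse norm principle.
\end{lemma}
\begin{proof}
For a Galois extension of global fields with group $\Gamma$ and decomposition groups $\Gamma_v$, the group of everywhere local norms modulo global norms is dual to the kernel of $\mathrm H^3(\Gamma,\ZZ)\to\prod_v\mathrm H^3(\Gamma_v,\ZZ)$ \cite[\S11.4]{tate}. It vanishes if some $\Gamma_v$ equals $\Gamma$. So the principle holds for $L/F$, where $F=L^V$.

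Let $x\in k^\times$ be a norm from $K$ everywhere locally. As $L=K\otimes_kF$, it is everywhere locally a norm for $L/F$, and so $x=N_{L/F}(y)$ for some $y\in L^\times$. Then $x^3=N_{L/k}(y)$ and $x^4=N_{K/k}(x)$ are both norms from $K$. Hence so is $x$.
\end{proof}

\subsection{Constant subextensions}
Call $L$ \emph{regular} if its constant field is $\FF_Q$.

\begin{lemma}\label{lem:constant}
At most $(2+o(1))Q^n$ of the extensions counted by $N(Q,n)$ have a Galois closure that is not regular.
\end{lemma}
\begin{proof}
The only non-trivial cyclic quotient of $G$ is $G/V$, so for such an extension $F=L^V$ is $\FF_{Q^3}(t)$. Write the reduced branch divisor of $L/F$ as $D_1+D_2+D_3$, according to the three possible inertia groups in $V$. The group $\Gal(F/k)$ permutes the $D_i$ cyclically, so $D_1$ has degree $n/3$ and determines $D_2+D_3$. There are at most $(1+o(1))Q^n$ effective divisors of degree $n/3$ on $\PP^1$ over $\FF_{Q^3}$. Finally, $L$ is the Galois closure over $k$ of a quadratic extension of $F$ with branch divisor $D_2+D_3$, and there are at most two such quadratic extensions.
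\end{proof}

\subsection{The Lang--Weil bounds}
A geometrically irreducible affine variety of dimension $n$ over $\FF_Q$ has $Q^n+O(Q^{n-1/2})$ rational points, where the constant depends only on its degree and the ambient dimension \cite{lw}. We use the following standard consequence.

\begin{lemma}\label{lem:LW}
Let $Z$ be a smooth affine $\FF_p$-scheme of pure dimension $n$, and $\sigma$ an automorphism of $Z$ of finite order. Then
\[ |\{z\in Z(\overline\FF_p)\mid \Frob_Q(z)=\sigma z\}|=(r+o(1))Q^n, \]
where $r=r(\sigma,Q)$ is the number of geometric components $Z_0$ with $\Frob_Q(Z_0)=\sigma Z_0$.
\end{lemma}
\begin{proof}
Embed $Z$ in an affine space so that $\sigma$ acts by permuting coordinates. By Hilbert's Theorem~90, $\sigma=\Frob_Q(A)^{-1}A$ for an invertible matrix $A$ over $\overline\FF_p$. The variety $AZ$ is defined over $\FF_Q$ and has the same degree as $Z$, and $z\mapsto Az$ identifies our set with its set of $\FF_Q$-points. Its geometric components are disjoint, and $r$ of them are defined over $\FF_Q$.
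\end{proof}

\section{Hurwitz spaces and the Hasse norm principle}\label{sec:hurwitz}

Let $U\subset\PP^n$ be the affine $\ZZ[1/6]$-scheme of reduced divisors of degree $n$ on $\PP^1$. By a \emph{$G$-cover} we mean a smooth, projective, geometrically connected curve $Y$ with a faithful action of $G$ and an identification $Y/G=\PP^1$, such that $Y\to\PP^1$ has $n$ geometric branch points. Put $\zeta=e^{2\pi i/3}$ and $R=\ZZ[1/6,\zeta]$, and fix a homomorphism $R\to\overline\FF_p$. We recall two foundational facts.

\begin{theorem}\label{thm:foundations}
\begin{enumerate}
\item Since $G$ has trivial centre, $G$-covers have a fine moduli scheme $H$ over $\ZZ[1/6]$. The branch locus defines a finite \'etale morphism $H\to U$.
\item If $Z\to U_R$ is finite and \'etale, then $Z_\CC$ and $Z_{\overline\FF_p}$ have the same number of connected components.
\end{enumerate}
\end{theorem}

For (1), see \cite{wew} or \cite[\S4]{rw}. Part (2) is the usual specialisation theorem; see \cite[Theorem~3.3 and Lemma~A.3]{ful}, or apply \cite[Proposition~7.7]{evw} in degree $0$, equivariantly for $S_n$, after ordering the branch points.

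As $|\Out(G)|=2$, each extension counted by $N(Q,n)$ with regular Galois closure gives exactly two points of $H(\FF_Q)$, and every point arises in this way. We say that a point \emph{fails} if its extension fails the Hasse norm principle.

Consider a $G$-cover over $\CC$ or $\overline\FF_p$. The stabiliser of a ramification point has a unique \emph{distinguished generator} acting on the tangent line by $\zeta$ or $-1$. Its conjugacy class depends only on the branch point below. The cover has \emph{type} $(a,b,\ell)$ if the classes $C_+$, $C_-$ and $V-\{1\}$ occur at $a$, $b$ and $\ell$ branch points, respectively.

Let $\mathcal Y\to\PP^1_H$ be the universal cover. By tameness, the fixed scheme $\mathcal Y^g$ of any $g\neq1$ is finite and \'etale over $H$, and over $R$ the eigenvalue of $g$ on the tangent line is locally constant along it. So the type is locally constant on $H_R$. Since $\Frob_Q(\zeta)=\zeta^Q$,
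\begin{equation}\label{eq:frob}
\Frob_Q \text{ takes type }(a,b,\ell)\text{ to }
\begin{cases}(a,b,\ell)&\text{if }Q\equiv1\pmod 3,\\ (b,a,\ell)&\text{if }Q\equiv2\pmod3.\end{cases}
\end{equation}

The involution $\tau$ fixes $[V:\langle\tau\rangle]=2$ points above each branch point of index $2$, and they form one $V$-orbit. Let $H(\ell)\subset H$ be the open and closed subscheme on which there are $\ell$ such branch points. Define
\[ X(\ell)=\{(Y,y_1,\dots,y_\ell)\mid Y\in H(\ell),\ y_1,\dots,y_\ell\in Y^\tau\text{ have distinct images in }\PP^1\}. \]
This is an open and closed subscheme of the $\ell$-fold fibre power of $\mathcal Y^\tau$ over $H(\ell)$, so it is finite and \'etale over $U$. Note that $X(0)=H(0)$. The group $S_\ell$ acts on $X(\ell)$ by permuting the $y_j$, and preserves the type. For $\sigma\in S_\ell$, let $c(\sigma)$ be its number of cycles, including fixed points, and set
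\[ P(\sigma)=|\{z\in X(\ell)(\overline\FF_p)\mid\Frob_Q(z)=\sigma z\}|. \]

\begin{proposition}\label{prop:count}
The number of points of $H(\ell)(\FF_Q)$ that fail is at most
\[ \frac1{\ell!}\sum_{\sigma\in S_\ell}2^{-c(\sigma)}P(\sigma). \]
\end{proposition}
\begin{proof}
Suppose that $Y$ fails, and that $c$ places of $k$ have ramification index $2$ in $Y$. A closed point of $Y^\tau$ has inertia group $\langle\tau\rangle$, so its decomposition group lies in the normaliser $V$. By Lemma~\ref{lem:local} the decomposition group is $\langle\tau\rangle$. Hence $Y^\tau$ has two closed points above each of the $c$ places, both of relative residue degree $1$.

Choose one closed point above each place, and order the resulting $\ell$ geometric points. This gives $2^c\ell!$ points $z$ of $X(\ell)$ above $Y$. Each satisfies $\Frob_Q(z)=\sigma z$ for a permutation $\sigma$ with $c$ cycles. Together they contribute $1$ to the displayed expression.
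\end{proof}

\section{Connected components of the Hurwitz spaces}\label{sec:components}

This section proves the following.

\begin{proposition}\label{prop:components}
Over $\overline\FF_p$, a type $(a,b,\ell)$ with $a+b+\ell=n$ can occur only if $a+b>0$ and $a\equiv b\pmod3$. Assume these conditions.
\begin{enumerate}
\item If $\ell\geq1$, then $H(\ell)$ has exactly one component of this type and $X(\ell)$ has at most two.
\item If $\ell=0$, then $H(0)=X(0)$ has at most $16$ components of this type.
\end{enumerate}
\end{proposition}

By Theorem~\ref{thm:foundations}(2), applied to each type, we may work over $\CC$. We first recall the description of covers by monodromy (see \cite[\S1]{fv}).

Fix $B\in U(\CC)$ and a base point of $\PP^1-B$. Choose a standard system of paths $\gamma_1,\dots,\gamma_n$ from the base point to the points of $B$, with associated loops satisfying $\lambda_1\cdots\lambda_n=1$. Given a $G$-cover branched over $B$, lift the $\gamma_i$ from a common starting point. Let $e_i$ be the endpoint of the $i$th lift, and $g_i$ the distinguished generator at $e_i$. The tuple $(g_1,\dots,g_n)$ determines the cover. By the Riemann existence theorem, the tuples that arise are those whose entries are non-trivial, generate $G$, and have product $1$. We call them \emph{plain tuples}. Their images in $G/V$ show that $a+b>0$ and $a\equiv b\pmod 3$.

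A point of $X(\ell)$ over $B$ is described by a \emph{decorated tuple}. If $y_j$ lies over the $i$th branch point, we replace $g_i$ by the pair $(h\langle\tau\rangle,j)$, where $hy_j=e_i$. Then $g_i=h\tau h^{-1}$, and for given $g_i$ there are two possible cosets $h\langle\tau\rangle$.

In either sort of tuple, write $\bar x\in G$ for the element underlying an entry $x$. The group $G$ acts on entries, by conjugation on group elements and by left multiplication on cosets, and $\overline{g\cdot x}=g\bar xg^{-1}$. We call the $G$-orbit of an entry its \emph{kind}. So the kind of a group element is its conjugacy class, and the kind of a pair is given by its label $j$.

A half-twist of two adjacent branch points replaces $(\gamma_i,\gamma_{i+1})$ by $(\lambda_i\gamma_{i+1},\gamma_i)$, and hence $(e_i,e_{i+1})$ by $(g_ie_{i+1},e_i)$. So it and its inverse act on adjacent entries by the \emph{Hurwitz moves}
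\begin{equation}\label{eq:moves}
(x,x')\mapsto(\bar x\cdot x',\,x)\qquad\text{and}\qquad(x,x')\mapsto(x',\,(\bar x')^{-1}\cdot x).
\end{equation}
Call two tuples \emph{equivalent} if they are related by such moves. Every component meets the fibre over $B$, and equivalent tuples give points of the same component. It therefore suffices to count equivalence classes. Note that \eqref{eq:moves} lets us \emph{slide} an entry to the left or to the right, preserving its kind, without changing the entries that it passes.

\begin{lemma}\label{lem:key}
Let $(x_1,\dots,x_n)$ be a plain or decorated tuple in which $\bar x_1$ has order $3$ and $\bar x_2$ has order $2$. Each of the following can be done by a sequence of moves that preserves the kind of the entry in every position.
\begin{enumerate}
\item Make $\bar x_2$ any given involution, changing only $x_1$ and $x_2$.
\item For given $j\geq3$ and $g\in G$, replace $x_j$ by $g\cdot x_j$, changing only $x_1$, $x_2$ and $x_j$.
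\end{enumerate}
\end{lemma}
\begin{proof}
For $i<j$, let $T_{ij}$ be the following full twist. Slide $x_i$ to position $j-1$, apply the first move of \eqref{eq:moves} twice in positions $j-1$ and $j$, and slide the entry in position $j-1$ back to position $i$. This preserves kinds and changes only $x_i$ and $x_j$. Its effect on $x_j$ is
\[ x_j\mapsto(u^{-1}\bar x_iu)\cdot x_j,\qquad\text{where } u=\bar x_{i+1}\cdots\bar x_{j-1}. \]

The twist $T_{12}$ conjugates $\bar x_2$ by $\bar x_1$, and $\bar x_1$ stays in one non-trivial coset $C$ of $V$. All elements of $C$ induce the same cyclic permutation of the three involutions. So repeating $T_{12}$ proves (1).

By (1) followed by $T_{2j}$, we can act on $x_j$ by any involution. The twist $T_{1j}$ acts on $x_j$ by some element of $C$. Combining the two, we can act on $x_j$ by any element of $C$. Since $C$ generates $G$, this proves (2).
\end{proof}

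\begin{proof}[Proof of Proposition~\ref{prop:components}]
(1) A plain tuple of type $(a,b,\ell)$ exists: choose all entries except one $3$-cycle in the required classes, and solve the product relation for the remaining entry. It lies in the right coset of $V$ because $a\equiv b\pmod3$. The entries generate $G$ because both orders $2$ and $3$ occur.

Now take two tuples of this type, both plain or both decorated. By sliding, give them the same sequence of kinds, with $\bar x_1$ of order $3$ and $\bar x_2$ of order $2$. By Lemma~\ref{lem:key}, we can make the first tuple agree with the second in $x_3,\dots,x_n$, and then in $\bar x_2$. The product relation forces agreement in $x_1$. Only the choice of one of two cosets in a decorated $x_2$ remains. So there is one class of plain tuples, and there are at most two classes of decorated tuples. This argument is valid for tuples of any length.

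(2) We first find two or three entries whose product, taken in order, is an involution. Suppose that $ab>0$. Some entry in $C_+$ and some entry in $C_-$ are not inverse to each other, since otherwise the tuple would generate a cyclic group. Their product is an involution. Suppose instead that $ab=0$. Then every product $g_{i_1}g_{i_2}g_{i_3}$ with $i_1<i_2<i_3$ lies in $V$. If all were trivial, then comparing two triples that differ only in using $i$ or $i+1$ would give $g_i=g_{i+1}$ for all $i$. Again the tuple would generate a cyclic group.

Slide the other entries out of the way, so that the chosen ones form a consecutive block. Replacing the block by its product gives a shorter plain tuple. Its type is $(a-1,b-1,1)$, $(n-3,0,1)$ or $(0,n-3,1)$, and depends only on $(a,b)$. By the proof of (1), it is equivalent to one fixed tuple of that type.

Every move on the shorter tuple lifts to a sequence of moves on the original, in which the block is carried along as a whole and is at most conjugated. So the number of classes is at most the number of blocks with a given product. A block is determined by its product and all its entries but the last. This leaves at most $8$ blocks if $ab>0$, and at most $4^2=16$ if $ab=0$.
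\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Call a pair $(a,b)$ of non-negative integers \emph{admissible} if $a+b>0$ and $a\equiv b\pmod3$, and if moreover $a=b$ when $Q\equiv2\pmod3$. By \eqref{eq:frob}, these give exactly the types allowed by Proposition~\ref{prop:components} that are fixed by $\Frob_Q$. Let $w(s)$ be the number of admissible pairs with $a+b=s$.

If $Q\equiv1\pmod3$, then $(s-1)/3\leq w(s)\leq s/3+1$, and we put $W=n/3+1$. If $Q\equiv2\pmod3$, then $w(s)$ is $1$ for even $s>0$ and $0$ otherwise, and we put $W=1$. In both cases,
\[ w(s)\leq W\quad\text{for }s\leq n,\qquad\text{and}\qquad\sum_{s=1}^{n-1}w(s)\geq\frac{(n-6)W}{2}. \]

We start with the denominator. For each admissible pair with $a+b\leq n-1$, the space $H$ has a unique geometric component of type $(a,b,n-a-b)$. Being unique, it is fixed by $\Frob_Q$. Lemma~\ref{lem:LW} with $\sigma=1$ gives
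\begin{equation}\label{eq:lower}
2N(Q,n)\geq|H(\FF_Q)|\geq\Bigl(\frac{(n-6)W}2+o(1)\Bigr)Q^n.
\end{equation}

We turn to the numerator. Since $\sigma\in S_\ell$ preserves types, a geometric component $Z_0$ of $X(\ell)$ can satisfy $\Frob_Q(Z_0)=\sigma Z_0$ only if its pair $(a,b)$ is admissible. By Proposition~\ref{prop:components} and Lemma~\ref{lem:LW}, the count $P(\sigma)$ is at most $(2W+o(1))Q^n$ if $\ell\geq1$, and at most $(16W+o(1))Q^n$ if $\ell=0$.

The identity $\sum_{\sigma\in S_\ell}x^{c(\sigma)}=x(x+1)\cdots(x+\ell-1)$ shows that the total weight in Proposition~\ref{prop:count} is
\[ b_\ell=\frac1{\ell!}\sum_{\sigma\in S_\ell}2^{-c(\sigma)}=\prod_{i=1}^\ell\frac{2i-1}{2i}\leq\prod_{i=1}^\ell\sqrt{\frac{2i-1}{2i+1}}=\frac1{\sqrt{2\ell+1}}. \]
In particular, $b_1+\dots+b_n\leq\sqrt{2n}$. We sum Proposition~\ref{prop:count} over $\ell$ and add the extensions of Lemma~\ref{lem:constant}. This gives
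\begin{equation}\label{eq:upper}
2N^{\rm fail}(Q,n)\leq\bigl(4+16W+2W\sqrt{2n}+o(1)\bigr)Q^n.
\end{equation}
Dividing \eqref{eq:upper} by \eqref{eq:lower} and using $W\geq1$, we obtain
\[ \frac{N^{\rm fail}(Q,n)}{N(Q,n)}\leq\frac{4\sqrt{2n}+40}{n-6}+o(1). \]
Taking $Q=q^m$ proves the theorem. \qed

\begin{remark}\label{rem:sharp}
The upper limit in Theorem~\ref{thm:main} is also $\gg n^{-1/2}$. To see this, we use the converse of Lemma~\ref{lem:local} (see \cite{kun} and \cite[Lemma~2.1]{dntw}). A point counted by $P(\sigma)$ lies above a cover whose decomposition groups are all cyclic, so the converse makes Proposition~\ref{prop:count} an equality.

Take $m$ so divisible that $Q\equiv1\pmod 3$ and $\Frob_Q$ fixes every geometric component of every $X(\ell)$. For $\ell\geq1$, each admissible type has one or two components, and even permutations preserve them. Hence $P(\sigma)\geq(w(n-\ell)+o(1))Q^n$ for even $\sigma$. Multiplying by a transposition changes $c(\sigma)$ by one, so the even permutations carry at least a third of the weight $b_\ell$, and $b_\ell\geq1/(2\sqrt\ell)$. For large such $Q$ we get $N^{\rm fail}(Q,n)\gg n^{3/2}Q^n$. On the other hand, $N(Q,n)\ll n^2Q^n$ by Proposition~\ref{prop:components} and Lemmas~\ref{lem:constant} and~\ref{lem:LW}.
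\end{remark}

\end{document}
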